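\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof for spanning $r$-regular $r$-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn-Klimroth, Parczyk and Person showed that an $n$-vertex graph $G$ with $\delta(G)\ge\frac{n+r-2}{2}$ has a spanning $r$-regular $r$-connected subgraph if $nr$ is even and $n$ is large. We give a short proof that uses neither the regularity lemma nor the blow-up lemma. It applies to every $r$-connected graph with $\delta(G)\ge\frac n2$ and needs $n$ to be only polynomially large in $r$.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph on $n\ge3$ vertices with minimum degree at least $\frac n2$ has a Hamilton cycle, that is, a spanning $2$-regular $2$-connected subgraph. Slightly above this degree the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST} provides many other spanning subgraphs, but at the price of an error term $o(n)$ in the degree condition.

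Kriesell asked which minimum degree forces a spanning $4$-regular $4$-connected subgraph. Hahn-Klimroth, Parczyk and Person~\cite{HPP} found the exact answer, with any $r$ in place of $4$.

\begin{theorem}[\cite{HPP}]\label{thm:HPP}
Let $r\ge2$, and let $n$ be sufficiently large with $nr$ even. Then every $n$-vertex graph $G$ with $\delta(G)\ge\frac{n+r-2}{2}$ has a spanning $r$-regular $r$-connected subgraph.
\end{theorem}

Their proof, the only one we are aware of, embeds modified blow-ups of cycles. It uses the regularity lemma, the blow-up lemma, an iterated absorption procedure, and separate gadgets for even and odd $r$. We give a short proof of the following stronger statement, which needs none of these.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is an $n_0$, bounded by a polynomial in $r$, such that the following holds whenever $n\ge n_0$ and $nr$ is even. Every $r$-connected $n$-vertex graph $G$ with $\delta(G)\ge\frac n2$ has a spanning $r$-regular $r$-connected subgraph.
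\end{theorem}

If $\delta(G)\ge\frac{n+r-2}{2}$, then any two non-adjacent vertices have at least $r$ common neighbours, so $G$ is $r$-connected. Hence Theorem~\ref{thm:main} implies Theorem~\ref{thm:HPP}. The connectivity assumption is clearly necessary, and unbalanced complete bipartite graphs show that $\frac n2$ cannot be lowered.

The simplification comes from looking for a different subgraph. Take $r-1$ long cycles of the same length and join every two of them by an \emph{arbitrary} perfect matching. The result is always $r$-regular and $r$-connected. The cycles and matchings can therefore be found independently of each other, and classical theorems suffice for this. All exceptional vertices and all divisibility problems are handled by one small forest.

For $r=3$ these unions of cycles and matchings are the cycle permutation graphs of Chartrand and Harary~\cite{CH}. Our argument for their connectivity is a variant of the observation that $r$ disjoint connected dominating sets force $r$-connectivity (see~\cite{Zelinka,CGK}). From~\cite{HPP} we keep the division into three cases, which follows Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, as well as the ideas of joining two near-cliques by a matching and of balancing a near-bipartite graph by stars. Random partitions were used for Dirac-type problems by, among others, Hartke and Seacrest~\cite{HS}. That a random partition inherits non-extremality is also known: our Claim~\ref{clm:partition} is close to a lemma of Csaba~\cite[Lemma~3.4]{Csaba}, whose proof likewise tests only non-neighbourhoods of vertices.

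\subsection{Organisation of the paper}
Section~\ref{sec:tools} states the classical results that we use. In Section~\ref{sec:overview} we set up the three cases and prove that our constructions are $r$-connected. The cases are then settled in Sections~\ref{sec:ex1},~\ref{sec:ex2} and~\ref{sec:nonex}.

\section{Tools and Notation}\label{sec:tools}

We write $N(v)$ for the neighbourhood of a vertex $v$. All vertices outside $N(v)$, including $v$, are \emph{non-neighbours} of $v$. For disjoint sets $X,Y$ we denote by $G[X,Y]$ the bipartite graph formed by the edges of $G$ between them. A \emph{hole} is a pair $(X,Y)$ of vertex sets, not necessarily disjoint, such that no $x\in X$ is adjacent to any $y\in Y$. Its \emph{size} is $\min\{|X|,|Y|\}$.

We need two relatives of Dirac's theorem.

\begin{theorem}[Moon and Moser~\cite{MM}]\label{thm:MM}
A bipartite graph with both classes of size $m\ge2$ and minimum degree greater than $\frac m2$ has a Hamilton cycle, and hence a perfect matching.
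\end{theorem}

\begin{theorem}[Nash-Williams~\cite{NW}]\label{thm:NW}
A $2$-connected graph on $m$ vertices with independence number $\alpha$ and minimum degree at least $\max\{\frac{m+2}{3},\alpha\}$ has a Hamilton cycle.
\end{theorem}

We also use K\H{o}nig's theorem, that in a bipartite graph a largest matching and a smallest vertex cover have the same size, and Hoeffding's inequality~\cite{Hoeffding}, that a binomial random variable with at most $n$ trials deviates from its mean by more than $t$ with probability at most $2e^{-2t^2/n}$.

Throughout, $n$ is large in terms of $r$. The constants hidden in $O(\cdot)$ are bounded by polynomials in $r$, and every requirement on $n$ follows from inequalities $p(r)n^a\le n^b$ with a fixed polynomial $p$ and absolute constants $a<b$. This gives the bound on $n_0$.

\section{Proof overview}\label{sec:overview}

For $r=2$, Theorem~\ref{thm:main} follows from Dirac's theorem. From now on let $r\ge3$, put $k=r-1$, and let $G=(V,E)$ be as in Theorem~\ref{thm:main}. We call $G$ \emph{extremal} if it has a hole of size at least $\frac n2-n^{0.8}$. Such graphs come in two kinds.

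\begin{lemma}\label{lem:cases}
If $G$ is extremal, then there are disjoint sets $X,Y\subseteq V$, each of size at least $\frac n2-n^{0.9}$, such that one of the following holds.
\begin{enumerate}[label=\upshape(\Roman*)]
\item\label{c:one} Every vertex of $X$ or $Y$ has at most $n^{0.9}$ non-neighbours in its own set.
\item\label{c:two} Every vertex of $X$ or $Y$ has at most $n^{0.9}$ non-neighbours in the other set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X_0,Y_0)$ be a hole of size at least $\frac n2-n^{0.8}$. Every vertex has at most $\frac n2$ non-neighbours, so if $X_0$ and $Y_0$ are disjoint, then they satisfy~\ref{c:one}.

Otherwise let $X=X_0\cap Y_0$. A vertex of $X$ has no neighbour in $X_0\cup Y_0$. Hence $|X_0\cup Y_0|\le\frac n2$ and $\frac n2-2n^{0.8}\le|X|\le\frac n2$. Each vertex of $X$ thus has at most $2n^{0.8}$ non-neighbours outside $X$, and at most $n^{1.8}$ edges are missing between $X$ and $V\setminus X$. So at most $n^{0.9}$ vertices of $V\setminus X$ have more than $n^{0.9}$ non-neighbours in $X$. The other vertices of $V\setminus X$ form a set $Y$ as in~\ref{c:two}.
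\end{proof}

In both situations every vertex of $G$ has at least $\frac n5$ neighbours in $X$ or at least $\frac n5$ neighbours in $Y$, because at most $2n^{0.9}$ vertices lie outside $X\cup Y$.

It remains to prove Theorem~\ref{thm:main} when~\ref{c:one} holds, when~\ref{c:two} holds, and when $G$ is not extremal. Each time we take the same two steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Choose a small set $Z$ and a forest in which the vertices of $Z$ have degree $r$ and all other vertices are leaves.
\item Cover $V\setminus Z$ by cycles and matchings, leaving room for one edge at each leaf.
\end{enumerate}

\subsection{Constructions}

We start with the structure used in Step~2.

\begin{definition}
A \emph{frame} is a graph $H$ with a vertex partition $V_1,\dots,V_k$ and an independent set $T$ of \emph{terminals} such that
\begin{itemize}
\item each $H[V_i]$ is a cycle of length at least $5$,
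\item the edges between any two classes form a matching of size at least $3$, and
\item terminals have degree $r-1$ and all other vertices have degree $r$.
\end{itemize}
\end{definition}

As $r=2+(k-1)$, every non-terminal has a neighbour in every class.

\begin{lemma}\label{lem:frame}
Let $S$ be a set of fewer than $r$ vertices of a frame $H$. Then $H-S$ is connected, unless $S=N_H(t)$ for a terminal $t$, in which case $H-S-t$ is connected.
\end{lemma}

\begin{proof}
If $S$ meets all $r-1$ classes, then it has exactly one vertex in each. The cycles become paths, and any two of these paths are still joined by an edge.

Otherwise $S$ misses some class $V_i$. The component of $H-S$ containing $V_i$ contains all non-terminals outside $S$. A terminal $t\notin S$ has $r-1$ neighbours, all of them non-terminals, so it also lies in this component unless $N_H(t)=S$. There is at most one such $t$: its class is the only one containing two vertices of $S$, and on a cycle of length at least $5$ two vertices have at most one common neighbour.
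\end{proof}

Attaching a forest to the terminals removes the exception.

\begin{lemma}\label{lem:glue}
Let $H$ be a frame or the disjoint union of two frames, and let $T$ be the set of all terminals. Let $Q$ be a forest with $V(Q)\cap V(H)=T$ in which terminals have degree $1$ and all other vertices have degree $r$. If there are two frames, suppose that $Q$ contains $r$ vertex-disjoint paths between them. Then $H\cup Q$ is $r$-regular and $r$-connected.
\end{lemma}

\begin{proof}
Since $T$ is independent in $H$, the graphs $H$ and $Q$ share no edge, so $H\cup Q$ is $r$-regular. Delete a set $S$ of fewer than $r$ vertices.

Suppose first that what is left of each frame is connected. Every non-terminal of the forest $Q$ is joined to $T$ by $r$ paths in $Q$ that share only their first vertex. If this vertex is not in $S$, then one of the paths avoids $S$. If there are two frames, then one of the $r$ paths between them avoids $S$ as well. So $(H\cup Q)-S$ is connected.

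Otherwise, by Lemma~\ref{lem:frame}, $S$ contains and hence equals $N_H(t)$ for a terminal $t$, and each frame stays connected when $S\cup\{t\}$ is deleted. Now $S$ is disjoint from $Q$. Every component of $Q$ has at least two leaves and thus contains a terminal other than $t$. If there are two frames, then one of the paths between them avoids $t$. Again $(H\cup Q)-S$ is connected.
\end{proof}

The forest $Q$ will always arise as follows. Let $Z\subseteq V$ have size $O(n^{0.9})$ and let $M$ be the edge set of a forest in $G[Z]$ with maximum degree at most $r$. To \emph{complete} $M$ means to join each $z\in Z$ to $r-\deg_M(z)$ of its neighbours outside $Z$, using no vertex twice. This gives a forest $Q$ in which the vertices of $Z$ have degree $r$ and the new vertices form the set $T$ of leaves. At most $(r+1)|Z|<\frac n5$ vertices are involved. So the leaves at $z$ can be chosen greedily within any prescribed set in which $z$ has at least $\frac n5$ neighbours.

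In both extremal cases the frames come from the next lemma.

\begin{lemma}\label{lem:dense}
Let $X,Y\subseteq V$ be disjoint sets of size $km$ such that every vertex of either set has at most $D$ non-neighbours in the other. Let $T\subseteq X\cup Y$ satisfy $|T\cap X|=|T\cap Y|$. If the integer $m$ is at least $2D+|T|+3$, then $G$ contains a frame on $X\cup Y$ with terminal set $T$.
\end{lemma}

\begin{proof}
Split $X$ into $X_1,\dots,X_k$ and $Y$ into $Y_1,\dots,Y_k$, all of size $m$, such that $T\subseteq X_1\cup Y_2$. Theorem~\ref{thm:MM} applies to every $G[X_i,Y_j]$ and to $G[X_1\setminus T,Y_2\setminus T]$. Take a Hamilton cycle in each $G[X_i,Y_i]$, a perfect matching in $G[X_1\setminus T,Y_2\setminus T]$, and a perfect matching in each $G[X_i,Y_j]$ with $i\ne j$ and $(i,j)\ne(1,2)$. Their union is the required frame, with classes $X_i\cup Y_i$.
\end{proof}

\section{Extremal Case I}\label{sec:ex1}

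Here we place one frame in each near-clique and let the forest join them. This is the only case in which we use that $G$ is $r$-connected.

\begin{proof}[Proof of Extremal Case I]
Let $X,Y$ satisfy~\ref{c:one}. Partition $V$ into $A\supseteq X$ and $B\supseteq Y$ such that each vertex of $A$ has at least $\frac n5$ neighbours in $X$ and each vertex of $B$ has at least $\frac n5$ neighbours in $Y$.

\smallskip\noindent\textbf{Step 1.}
A vertex cover of $G[A,B]$ with fewer than $r$ vertices would separate $G$. By K\H{o}nig's theorem, $G[A,B]$ therefore has a matching of size $r$. It has further edges, because every vertex of the smaller side has a neighbour in the other side. Adding one of them to the matching if necessary, we obtain the edge set $M$ of a forest with maximum degree at most $2$ such that
\[
|M|\equiv r|A|\equiv r|B|\pmod 2 .
\]
The second congruence holds because $nr$ is even.

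Choose largest sets $X'\subseteq X\setminus V(M)$ and $Y'\subseteq Y\setminus V(M)$ whose sizes are divisible by $2k$. Then $Z=V\setminus(X'\cup Y')$ has size $O(n^{0.9})$. Complete $M$ to a forest $Q$ with leaf set $T$, using leaves in $X'$ for the vertices of $A\cap Z$ and leaves in $Y'$ for those of $B\cap Z$. As $r\ge3$, every vertex of $Z$ receives a leaf. So the $r$ matching edges extend to $r$ disjoint paths in $Q$ from $X'$ to $Y'$.

\smallskip\noindent\textbf{Step 2.}
The number $|T\cap X'|=r(|A|-|X'|)-|M|$ is even and $O(n^{0.9})$. Split $X'$ into two halves, each containing half of $T\cap X'$. By~\ref{c:one} and Lemma~\ref{lem:dense} with $D=n^{0.9}$, there is a frame on $X'$ with terminal set $T\cap X'$. In the same way we find a frame on $Y'$ with terminal set $T\cap Y'$. By Lemma~\ref{lem:glue}, the two frames and $Q$ form the required subgraph.
\end{proof}

\section{Extremal Case II}\label{sec:ex2}

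Now one frame suffices, and the forest has to make up for the different sizes of the two sides.

\begin{proof}[Proof of Extremal Case II]
Let $X,Y$ satisfy~\ref{c:two}. Partition $V$ into $A\supseteq X$ and $B\supseteq Y$ such that each vertex of $A$ has at least $\frac n5$ neighbours in $Y$ and each vertex of $B$ has at least $\frac n5$ neighbours in $X$. By symmetry we may assume that $|A|=\frac n2-q$ and $|B|=\frac n2+q$ with $0\le q\le n^{0.9}$. Then $\delta(G[B])\ge q$, and $rq$ is an integer because $nr$ is even.

\smallskip\noindent\textbf{Step 1.}
We first find a forest in $G[B]$ with exactly $rq$ edges and maximum degree at most $r$. Take a maximal matching in $G[B]$. If it has at least $rq$ edges, then any $rq$ of them will do. Otherwise the uncovered vertices of $B$ contain an independent set of size $rq$. Let the vertices of this set, one after another, pick a neighbour in $B$ that has been picked fewer than $r$ times. This is possible, since before each choice fewer than $q$ vertices have been picked $r$ times. The chosen edges form disjoint stars with at most $r$ edges each, as desired.

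Let $M$ be the edge set of this forest. Choose largest sets $X'\subseteq X$ and $Y'\subseteq Y\setminus V(M)$ whose sizes are equal and divisible by $k$. Then $Z=V\setminus(X'\cup Y')$ has size $O(n^{0.9})$. Complete $M$ to a forest $Q$ with leaf set $T$, using leaves in $Y'$ for the vertices of $A\cap Z$ and leaves in $X'$ for those of $B\cap Z$.

\smallskip\noindent\textbf{Step 2.}
We have $|T|=O(n^{0.9})$ and
\[
|T\cap X'|=r(|B|-|Y'|)-2rq=r(|A|-|X'|)=|T\cap Y'| .
\]
By~\ref{c:two} and Lemma~\ref{lem:dense} with $D=n^{0.9}$, there is a frame on $X'\cup Y'$ with terminal set $T$. By Lemma~\ref{lem:glue}, its union with $Q$ is the required subgraph.
\end{proof}

\section{Non-Extremal Case}\label{sec:nonex}

In the last case the forest only corrects divisibility, and the classes of the frame are chosen at random.

\begin{proof}[Proof of the Non-Extremal Case]
Suppose that $G$ is not extremal.

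\smallskip\noindent\textbf{Step 1.}
Let $m=\lfloor n/k\rfloor$ and let $Z$ be any set of $n-km$ vertices. Complete $M=\emptyset$ to a forest $Q$ with leaf set $T$. Then $|T|=r|Z|=rn-r(r-1)m$ is even and less than $r^2$.

\smallskip\noindent\textbf{Step 2.}
By Lemma~\ref{lem:glue} it suffices to find a frame on $V\setminus Z$ with terminal set $T$. Put $s=\frac m2-n^{0.7}$.

\begin{claim}\label{clm:partition}
There is a partition of $V\setminus Z$ into sets $V_1,\dots,V_k$ of size $m$, with half of $T$ in $V_1$ and half in $V_2$, such that for all $i$ and $j$, possibly equal,
\begin{enumerate}[label=\upshape(P\arabic*)]
\item\label{p:deg} every vertex has at least $s+|T|$ neighbours in $V_i\setminus T$, and
\item\label{p:hole} $G$ has no hole $(X,Y)$ of size at least $s$ with $X\subseteq V_i$ and $Y\subseteq V_j$.
\end{enumerate}
\end{claim}

\begin{proof}
For every pair $(x,y)\in V^2$ fix a maximal matching $M_{xy}$ among the edges $uv$ with $u\notin N(y)$ and $v\notin N(x)$. Direct each of its edges so that the tail is not in $N(y)$ and the head is not in $N(x)$.

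Put each vertex independently into one of $k$ classes, chosen uniformly at random. The size of a class, the number of neighbours of a vertex in a class, and the number of edges of $M_{xy}$ with tail and head in given classes are binomial random variables. There are $O(n^2)$ of them, and each deviates from its mean by more than $n^{0.6}$ with probability at most $2e^{-2n^{0.2}}$. Fix an outcome in which none does. By deleting $Z$ and moving $O(n^{0.6})$ vertices we obtain classes $V_1,\dots,V_k$ of size $m$ with $T$ placed as required. For all $x,y,i,j$ we then have
\begin{align}
|N(x)\cap V_i|&=\deg(x)/k\pm O(n^{0.6}),\label{eq:deg}\\
|\{\text{edges of $M_{xy}$ from $V_i$ to $V_j$}\}|&=|M_{xy}|/k^2\pm O(n^{0.6}).\label{eq:match}
\end{align}
Since $\deg(x)/k\ge\frac m2$, property~\ref{p:deg} follows from~\eqref{eq:deg}.

Suppose that a hole $(X,Y)$ violates~\ref{p:hole}. Pick $x\in X$ and $y\in Y$, and let $X^*=V\setminus N(y)$ and $Y^*=V\setminus N(x)$. The sets $X$ and $N(y)\cap V_i$ are disjoint subsets of $V_i$, each of size at least $s$. Hence at most $m-2s=2n^{0.7}$ vertices of $X^*\cap V_i$ lie outside $X$. Moreover $|N(y)\cap V_i|\le\frac m2+n^{0.7}$, so~\eqref{eq:deg} gives $|X^*|\ge\frac n2-O(n^{0.7})$. The same statements hold for $Y^*$, $V_j$ and $Y$.

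As $(X,Y)$ is a hole, every edge of $M_{xy}$ from $V_i$ to $V_j$ has its tail in $(X^*\cap V_i)\setminus X$ or its head in $(Y^*\cap V_j)\setminus Y$. There are thus at most $4n^{0.7}$ such edges, and~\eqref{eq:match} gives $|M_{xy}|=O(n^{0.7})$. By the maximality of $M_{xy}$, removing its vertices from $X^*$ and $Y^*$ leaves a hole. This hole has size at least $\frac n2-O(n^{0.7})\ge\frac n2-n^{0.8}$, so $G$ is extremal, a contradiction.
\end{proof}

We first find the cycles. Let $G_i$ be obtained from $G[V_i]$ by deleting all edges inside $T$. By~\ref{p:deg} we have $\delta(G_i)\ge s+|T|\ge\frac{m+2}{3}$. If $I$ is independent in $G_i$, then $(I\setminus T,I\setminus T)$ is a hole in $G$, so $|I|<s+|T|$ by~\ref{p:hole}. If deleting at most one vertex disconnected $G_i$, then by~\ref{p:deg} each component would contain at least $s$ vertices outside $T$, namely one such vertex and at least $s-1$ of its neighbours. Two components would then give a hole contradicting~\ref{p:hole}. So $G_i$ is $2$-connected, and it has a Hamilton cycle by Theorem~\ref{thm:NW}.

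Next we find the matchings. For $i<j$ let $(A,B)=(V_i,V_j)$, except that for $(i,j)=(1,2)$ we let $(A,B)=(V_1\setminus T,V_2\setminus T)$. If $G[A,B]$ has no perfect matching, then K\H{o}nig's theorem gives a hole $(X,Y)$ with $X\subseteq A$, $Y\subseteq B$ and $|X|+|Y|>|A|=|B|$. Both sets are non-empty. Applying~\ref{p:deg} to a vertex of $Y$ shows that $|X|\le|A|-s$, whence $|Y|>s$. By symmetry $|X|>s$, which contradicts~\ref{p:hole}. So $G[A,B]$ has a perfect matching.

None of these cycles and matchings contains an edge inside $T$, and each vertex of $T$ is left out only by the matching between $V_1$ and $V_2$. Together they form a frame on $V\setminus Z$ with terminal set $T$. This settles the last case and proves Theorem~\ref{thm:main}.
\end{proof}

\end{document}
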